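\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fr}{\mathsf{Fr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\st}{\mathbf{St}}
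\newcommand{\D}{\mathsf{D}}
\newcommand{\Sh}{\mathsf{Sh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\thick}{thick}

\title[Generation by Frobenius pushforwards]{Generation by Frobenius pushforwards on reductive group embeddings and horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety $X$ in characteristic $p$ is called $F$-thick if some Frobenius pushforward of its structure sheaf generates the bounded derived category of coherent sheaves. This is known for toric varieties, where it goes back to a prediction of Bondal, and for flag varieties when $p$ exceeds the Coxeter number. We prove that, in every characteristic, all normal equivariant embeddings of connected reductive groups are $F$-thick. In particular, so are all wonderful compactifications. We obtain the same conclusion for Schubert varieties and for horospherical varieties. For a flag variety we show that the $e$th pushforward generates as soon as $p^e$ is at least the Coxeter number. As an application, on the smooth varieties in these classes no nonzero complex of $\mathcal D$-modules has vanishing cohomology.
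\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety over an algebraically closed field $k$ of characteristic $p>0$, and let $\fr\colon X\to X$ be the absolute Frobenius morphism. Write $\D(X)$ for the bounded derived category of coherent sheaves. A set of objects \emph{generates} $\D(X)$ if every object can be obtained from it by finitely many shifts, cones and passages to direct summands.

Ballard, Iyengar, Lank, Mukhopadhyay and Pollitz \cite{BILMP} proved that $\fr^e_*E$ generates $\D(X)$ for $e\gg0$ whenever $E$ generates the perfect complexes. They call $X$ \emph{$F$-thick} if $\fr^e_*\OO_X$ alone generates $\D(X)$ for some $e$. Affine varieties are $F$-thick, while projective curves of positive genus are not. This leads to the problem of deciding which complete varieties are $F$-thick.

Two large families of examples are known.
\begin{itemize}
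\item For toric varieties, generation was predicted by Bondal \cite{Bondal} and established by Hanlon--Hicks--Lazarev \cite{HHL} and Favero--Huang \cite{FH}. See \cite{Dosaev} for recent work on other objects. Here $\fr^e_*\OO_X$ is a direct sum of explicit sheaves of rank one \cite{Thomsen}.
\item For flag varieties with $p$ larger than the Coxeter number, generation follows from the localization theorem of Bezrukavnikov--Mirkovi\'c--Rumynin \cite{BMR}; see \cite{Samokhin}. For $\operatorname{Gr}(2,n)$ the summands of $\fr_*\OO$ are known in all characteristics \cite{RSV}.
\end{itemize}
The analogues of toric varieties for a nonabelian reductive group $G$ are the equivariant embeddings of $G$, such as the wonderful compactification. Cai and Krylov \cite{CK} found many direct summands of Frobenius pushforwards on the latter, but did not consider generation. In this paper we settle the problem for all such embeddings and for all horospherical varieties, with no restriction on $p$ or on the singularities.

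\subsection{Main results}

Let $G$ be a connected reductive group over $k$ with Borel subgroup $B$. A \emph{$G$-embedding} is a normal $G\times G$-variety containing $G$ as a dense open orbit.

\begin{thmx}\label{thmA}
Let $X$ be any $G$-embedding. Then $\fr^e_*\OO_X$ generates $\D(X)$ for all $e\gg0$.
\end{thmx}
\noindent
This is Theorem~\ref{thm:embeddings}. When $G$ is a torus it is the toric result above. The same method applies to orbit closures.

\begin{thmx}\label{thmB}
Every reduced closed $B\times B$-stable subscheme of the wonderful compactification of the adjoint group of $G$ is $F$-thick. Every Schubert variety in a flag variety $G/P$ is $F$-thick.
\end{thmx}
\noindent
This is Theorem~\ref{thm:orbitclosures}. For flag varieties we can say how large $e$ must be, and we can allow a twist. Let $\rho$ be the half sum of the positive roots, and let $h$ be the largest Coxeter number of a simple factor of $G$.

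\begin{thmx}\label{thmC}
Let $\lambda$ be a character of a parabolic subgroup $P$, and suppose that $p^e$ does not divide $\langle\lambda+\rho,\alpha^\vee\rangle$ for any root $\alpha$. Then $\fr^e_*\LL(\lambda)$ generates $\D(G/P)$. In particular, $\fr^e_*\OO_{G/P}$ generates whenever $p^e\ge h$.
\end{thmx}
\noindent
This is Theorem~\ref{thm:flags}. The case $e=1$, $p>h$ is the consequence of \cite{BMR} mentioned above. The bound $p^e\ge h$ is sharp for projective spaces.

Our last result treats the common generalization of toric varieties and flag varieties (see Definition~\ref{def:horo}).

\begin{thmx}\label{thmD}
Let $X$ be any horospherical variety. Then $\fr^e_*\OO_X$ generates $\D(X)$ for all $e\gg0$.
\end{thmx}
\noindent
This is Theorem~\ref{thm:horo}.

\begin{remark}
The varieties in Theorems~\ref{thmA} and~\ref{thmD} are spherical. We do not prove $F$-thickness for arbitrary spherical varieties.
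\end{remark}

\subsection{Structure of paper}

In \S\ref{sec:prelim} we collect formal properties of generation and the facts about $G$-embeddings that we quote.

The main step is in \S\ref{sec:ideals}. The subcategory generated by all the sheaves $\fr^e_*\OO_X$ is stable under $\fr_*$. So if it contains $\OO_Y$, and the ideal of $Y'\subset Y$ is a summand of some $\fr^e_*\OO_Y$, then it contains $\OO_{Y'}$. We produce such summands from a Frobenius splitting, and thereby reduce $F$-thickness of $X$ to that of its strata.

The strata that occur for $G$-embeddings are products of affine spaces with reducible unions of toric varieties. We treat these in \S\ref{sec:toric}, and we prove Theorems~\ref{thmA} and~\ref{thmB} in \S\ref{sec:embeddings}. In \S\ref{sec:steinberg} we use the action of Frobenius kernels to prove Theorems~\ref{thmC} and~\ref{thmD}. The application to $\mathcal D$-modules is in \S\ref{sec:dmod}.

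\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

Schemes are separated and of finite type over $k$, and $q$ always denotes $p^e$. We write $\thick(E)$ for the smallest thick subcategory containing $E$. For $Y\subset X$ closed, $\D_Y(X)$ is the subcategory of complexes whose cohomology is supported on $Y$. We use the term $F$-thick for reduced schemes as well as for varieties.

A \emph{splitting} of $X$ is an $\OO_X$-linear map $\varphi\colon\fr_*\OO_X\to\OO_X$ with $\varphi(1)=1$. It is \emph{compatible} with a closed subscheme $Y$ if $\varphi(\fr_*\II_Y)\subset\II_Y$. Compatible subschemes are reduced, and they are closed under unions, intersections and taking irreducible components \cite[\S1.2]{BK}.

\subsection{Generation}

The two lemmas below are standard. Both use the equivalence $\D(X)/\D_Y(X)\simeq\D(X\setminus Y)$. Note that it also shows that a generator restricts to a generator on every open subset.

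\begin{lemma}\label{lem:devissage}
\leavevmode
\begin{enumerate}
\item Let $\emptyset=Y_0\subset\dots\subset Y_n=X$ be closed subsets, and give $V_i=Y_i\setminus Y_{i-1}$ the reduced structure. Let $\TT\subset\D(X)$ be thick. Suppose that, for each $i$, $\TT$ contains objects supported on $Y_i$ whose restrictions to $X\setminus Y_{i-1}$ are the pushforwards of a generating set of $\D(V_i)$. Then $\TT=\D(X)$.
\item If $\pi\colon V\to S$ is an affine morphism, $V$ is smooth and $S$ is quasi-projective, then the pullbacks of vector bundles on $S$ generate $\D(V)$. In particular, a smooth affine variety $V$ is $F$-thick, and $\OO_V$ generates $\D(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A coherent sheaf supported on $V_i$ has a finite filtration by $\OO_{V_i}$-modules. Hence the given objects generate $\D_{V_i}(X\setminus Y_{i-1})=\D_{Y_i}(X)/\D_{Y_{i-1}}(X)$. By induction, $\D_{Y_i}(X)\subset\TT$.

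(2) Every coherent sheaf on $V$ has a left resolution by such pullbacks. Since $V$ is smooth, the sheaf is a direct summand of a sufficiently long truncation of this resolution. If $V$ is affine, then $\OO_V$ is a summand of a sum of copies of the vector bundle $\fr_*\OO_V$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $f\colon X'\to X$ be proper and surjective. If $E$ generates $\D(X')$, then $Rf_*E$ generates $\D(X)$. In particular, if $Rf_*\OO_{X'}=\OO_X$ and $\fr^e_*\OO_{X'}$ generates, then so does $\fr^e_*\OO_X$.
\end{lemma}

\begin{proof}
The category $\TT=\thick(Rf_*E)$ contains $Rf_*\D(X')$. By Noetherian induction it suffices to show that $\TT$ contains each coherent sheaf $\mathcal F$ on an integral closed subscheme $Z\subset X$, assuming that it contains all sheaves with smaller support.

Choose an integral closed $Z'\subset X'$ which is generically finite over $Z$, of degree $d$ say, and let $r$ be the rank of $\mathcal F$. Then $\mathcal F^{\oplus d}$ and $(Rf_*\OO_{Z'})^{\oplus r}$ are isomorphic away from a proper closed subset of $Z$. Hence $\mathcal F\in\TT$.
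\end{proof}

\subsection{Embeddings of reductive groups}\label{subsec:facts}

Fix a maximal torus $T\subset B$, and let $B^-$ be the opposite Borel subgroup. Let $\bX$ be the wonderful compactification of the adjoint group $G_{\rm ad}$, of rank $\ell$. A $G$-embedding $X$ is \emph{toroidal} if $G\to G_{\rm ad}$ extends to a morphism $g\colon X\to\bX$. We use the following results, all valid in every characteristic.

\begin{enumerate}
\item[(E1)] \cite[\S6.1]{BK} The group $B\times B$ has finitely many orbits in $\bX$. It has a unique fixed point, which lies in the closed $G\times G$-orbit $G/B\times G/B$. Let $\bH$ be the sum of the closures of the $B^-\times B^-$-stable prime divisors of $G_{\rm ad}$. Then $\bH$ is ample and misses that fixed point.

\item[(E2)] \cite[\S6.1]{BK}, \cite[\S1]{Springer} The closure of the maximal torus in the big cell of $\bX$ is an affine space $\mathbb A^\ell$. Every $G\times G$-orbit meets $\mathbb A^\ell$ in a single torus orbit $Tz$. The orbit of $z$ is a homogeneous bundle over $G/P\times G/P^-$, for two opposite parabolic subgroups with common Levi subgroup $L$. Its fiber is $L_{\rm ad}$, and $Tz$ is the maximal torus of this fiber.

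\item[(E3)] \cite[Propositions 6.2.3 and 6.2.4]{BK} If $X$ is complete and toroidal, then $g^{-1}(\mathbb A^\ell)$ is a toric variety for $T$ whose fan subdivides a Weyl chamber. The orbits $Tz\subset\mathbb A^\ell$ correspond to the faces of this chamber.

\item[(E4)] Let $X$ be smooth, complete and toroidal, and let $\partial$ be the sum of its $B\times B$-stable prime divisors. Then $X$ is split by a section of $\omega_X^{1-p}$ with divisor $(p-1)(\partial+g^*\bH)$ \cite[Theorems 6.1.12 and 6.2.7]{BK}. This splitting factors through $\fr_*\OO_X(g^*\bH)$ \cite[Theorem 1.4.10]{BK}. It is compatible with the closure of every $B\times B$-orbit, by He and Thomsen \cite[\S\S6--7]{HT}.

\item[(E5)] \cite{Rittatore}, \cite[Corollary 6.2.8]{BK} Every $G$-embedding $X$ admits a proper equivariant birational morphism $f\colon X'\to X$ from a smooth toroidal $G$-embedding, with $Rf_*\OO_{X'}=\OO_X$.
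\end{enumerate}

We also use Sumihiro's theorem \cite{Sumihiro}: a normal variety with an action of a connected linear algebraic group is an invariant open subset of a complete normal one.

\section{Ideal sheaves as direct summands}\label{sec:ideals}

Throughout this section $X$ is a reduced scheme, $\LL$ is a line bundle, $t\in H^0(X,\LL)$, and $\psi\colon\fr_*\LL\to\OO_X$ is an $\OO_X$-linear map with $\psi(t)=1$. Then $\varphi=\psi(t\,\cdot)$ is a splitting.

\begin{definition}
A closed subscheme $Y\subset X$ is \emph{admissible} if it is compatible with $\varphi$ and $t$ does not vanish identically on any irreducible component of $Y$.
\end{definition}

Put $n_e=1+p+\dots+p^{e-1}$. By the projection formula we may iterate $\psi$, setting $\psi_1=\psi$ and $\psi_{e+1}=\psi\circ\fr_*(\psi_e\otimes\LL)$. This gives maps
\[
\psi_e\colon\fr^e_*\LL^{n_e}\to\OO_X,\qquad \psi_e(t^{n_e}b)=\varphi^e(b).
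\]
If $Y$ is admissible, then
\begin{equation}\label{eq:compatible}
\psi_e\bigl(\fr^e_*(\II_Y\LL^{n_e})\bigr)\subset\II_Y .
\end{equation}
Indeed, trivialize $\LL$ locally and let $b\in\II_Y$. Then $t\psi_e(b)=\psi_e(t^qb)=\varphi^e(t^{q-n_e}b)\in\II_Y$, and $t$ is a nonzerodivisor on $\OO_Y$. In particular, $\psi_e$ descends to $Y$.

Line bundles can be split off from Frobenius pushforwards by factoring a splitting section; see \cite[\S1.4]{BK} and, on $\bX$, \cite[\S3]{CK}. The next lemma is a version of this technique for ideal sheaves on schemes that may be singular and reducible.

\begin{lemma}\label{lem:ideal}
Let $Y'\subset Y$ be admissible. Suppose that $Y'$ is, as a set, the zero locus of a section $s\in H^0(Y,\LL^m)$ with $m>0$. Then the ideal $\II\subset\OO_Y$ of $Y'$ is a direct summand of $\fr^e_*\OO_Y$ for all $e\gg0$.
\end{lemma}

\begin{proof}
Choose $N$ such that $\II^N$ lies in the ideal generated by $s$, and take $e$ with $q>N$ and $n_e\ge m$.

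Let $a$ be a local section of $\II$. Locally $a^N=cs$, with $c$ a section of $\LL^{-m}$. The section $a^{q-N}c$ equals $a^q/s$ on $Y\setminus Y'$ and vanishes on $Y'$. Since $Y$ is reduced, these two properties determine it, and we denote it by $a^q/s$. The same description shows that $a\mapsto a^q/s$ is additive and that $(ba)^q/s=b^q(a^q/s)$.

We therefore have $\OO_Y$-linear maps
\begin{align*}
\iota&\colon\II\to\fr^e_*\OO_Y, & \iota(a)&=(a^q/s)\,t^m,\\
r&\colon\fr^e_*\OO_Y\to\OO_Y, & r(b)&=\psi_e(b\,s\,t^{n_e-m}).
\end{align*}
As $s$ vanishes on $Y'$, applying \eqref{eq:compatible} to $Y'$ shows that $r$ takes values in $\II$. Finally,
\[
r\iota(a)=\psi_e(a^qt^{n_e})=\varphi^e(a^q)=a.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\emptyset=Y_0\subset Y_1\subset\dots\subset Y_n=X$ be admissible closed subschemes. Suppose that, for each $i$,
\begin{enumerate}
\item $Y_{i-1}$ is the zero set in $Y_i$ of a section of a positive power of $\LL|_{Y_i}$;
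\item $Y_i\setminus Y_{i-1}$ is $F$-thick.
\end{enumerate}
Then $\fr^e_*\OO_X$ generates $\D(X)$ for all $e\gg0$.
\end{theorem}

\begin{proof}
Since $X$ is split, $\fr^e_*\OO_X$ is a direct summand of $\fr^{e+1}_*\OO_X$ for all $e\ge0$. So
\[
\TT=\bigcup_{e\ge0}\thick(\fr^e_*\OO_X)
\]
is an increasing union. It is a thick subcategory which contains $\OO_X$ and is stable under $\fr_*$.

Let $\II_i\subset\OO_{Y_i}$ be the ideal of $Y_{i-1}$, and suppose that $\OO_{Y_i}\in\TT$. Then $\fr^e_*\OO_{Y_i}\in\TT$ for all $e$. By Lemma~\ref{lem:ideal} we get $\II_i\in\TT$, and hence $\OO_{Y_{i-1}}=\OO_{Y_i}/\II_i\in\TT$. By descending induction, all the $\II_i$ lie in $\TT$.

Let $V_i=Y_i\setminus Y_{i-1}$, and choose $e_i$ such that $\fr^{e_i}_*\OO_{V_i}$ generates $\D(V_i)$. This sheaf is the restriction of $\fr^{e_i}_*\II_i\in\TT$. By Lemma~\ref{lem:devissage}, the sheaves $\fr^{e_i}_*\II_i$ generate $\D(X)$. There are finitely many of them, so they all lie in $\thick(\fr^e_*\OO_X)$ once $e$ is large.
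\end{proof}

\begin{example}
On $\mathbb P^n$ take the splitting given by $(x_0\cdots x_n)^{p-1}$, the section $t=x_n$, and the chain of linear subspaces $\{x_0=\dots=x_{j-1}=0\}$ for $0\le j\le n$. The strata are affine spaces. The generators $\II_i$ are the sheaves $\OO_{\mathbb P^d}(-1)$ for $0\le d\le n$.
\end{example}

\section{Unions of toric varieties}\label{sec:toric}

Let $M$ be the character lattice of a torus. Let $\Sigma$ be a finite rational fan in the dual real vector space, and assume that its support $|\Sigma|$ is \emph{convex}. We do not assume that $\Sigma$ is simplicial. We write $\tau\le\tau'$ if $\tau$ is a face of $\tau'$, and $\tau^\vee$ for the dual cone.

\begin{notation}
Let $\Sigma^\circ$ be the set of cones not contained in the relative boundary of $|\Sigma|$. For $\delta\in M$ put
\[
\VV_\delta=\{\tau\in\Sigma^\circ\mid \delta\in\tau^\vee\text{ and }\tau\cap\delta^\perp\in\Sigma^\circ\}.
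\]
\end{notation}

The set $\Sigma^\circ$ is closed under passing to larger cones. So the corresponding torus orbits form a reduced closed subscheme $Y_\Sigma$ of the toric variety of $\Sigma$. Our goal in this section is to show that $Y_\Sigma$ is $F$-thick.

\subsection{Sheaves on the poset of cones}

Let $\Sh(\Sigma^\circ)$ be the category of families of finite-dimensional vector spaces $F(\tau)$, $\tau\in\Sigma^\circ$, with compatible maps $F(\tau')\to F(\tau)$ for $\tau\le\tau'$. Let $\VV\subset\Sigma^\circ$ be a subset containing every cone that lies between two of its members, such as $\VV_\delta$. We write $k_\VV$ for the object equal to $k$ on $\VV$, with identity maps, and to $0$ elsewhere. For $\VV=\{\tau\}$ we write $k_\tau$.

The complex in Step 2 below is of the same kind as the cellular complexes of \cite{Bondal,HHL,FH}.

\begin{lemma}\label{lem:poset}
The objects $k_{\VV_\delta}$, $\delta\in M$, generate $D^b(\Sh(\Sigma^\circ))$.
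\end{lemma}

\begin{proof}
Only the restriction of $\delta$ to the span of $|\Sigma|$ matters, so we may assume that $|\Sigma|$ has full dimension. We induct on this dimension, the case of dimension zero being trivial. Let $\TT$ be the thick subcategory generated by the $k_{\VV_\delta}$. For $\tau\in\Sigma^\circ$ and $\delta\in\tau^\perp$, put
\[
\UU_{\tau,\delta}=\{\tau'\ge\tau\mid\delta\in\tau'^\vee\},\qquad \UU_\tau=\UU_{\tau,0}.
\]

\emph{Step 1: if $0\ne\delta\in\tau^\perp\cap M$, then $k_{\UU_{\tau,\delta}}\in\TT$.}
The hyperplane $\delta^\perp$ contains $\tau$, so it meets the interior of $|\Sigma|$. The intersections of the cones of $\Sigma$ with $\delta^\perp$ form a fan $\Sigma'$ with convex support of smaller dimension. A cone of $\Sigma$ contained in $\delta^\perp$ lies in $\Sigma^\circ$ if and only if it lies in $\Sigma'^\circ$.

We thus have an order-preserving map
\[
u\colon\VV_\delta\to\Sigma'^\circ,\qquad \tau'\mapsto\tau'\cap\delta^\perp.
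\]
Pullback by $u$, followed by extension by zero, is an exact functor $\Sh(\Sigma'^\circ)\to\Sh(\Sigma^\circ)$. It sends $k_\VV$ to $k_{u^{-1}\VV}$.

Let $\varepsilon\in M$, let $\VV'_\varepsilon\subset\Sigma'^\circ$ be the associated subset, and take $N\gg0$. The function $N\delta+\varepsilon$ is nonnegative on a cone $\tau'$ exactly when $\delta$ is nonnegative on $\tau'$ and $\varepsilon$ is nonnegative on $\tau'\cap\delta^\perp$. In that case its zero set in $\tau'$ is $\tau'\cap\delta^\perp\cap\varepsilon^\perp$. Hence
\[
u^{-1}\VV'_\varepsilon=\VV_{N\delta+\varepsilon}.
\]
By the induction hypothesis, the whole image of the functor lies in $\TT$. Now $\UU_{\tau,\delta}$ is the preimage of the set of cones of $\Sigma'$ containing $\tau$, which proves the claim.

\emph{Step 2: if $\sigma\ge\tau$ is a maximal cone, then the kernel of the natural surjection $k_{\UU_\tau}\to k_\sigma$ lies in $\TT$.}
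The cone $\sigma$ has full dimension, so $C=(-\sigma^\vee)\cap\tau^\perp$ is a pointed cone. The hyperplanes orthogonal to the rays of $\Sigma$ divide $C$ into relatively open rational cones $c$, on each of which $\UU_{\tau,\delta}$ is constant. Call its value $\UU_{\tau,c}$.

If $c'$ lies in the closure of $c$, then $k_{\UU_{\tau,c}}\subset k_{\UU_{\tau,c'}}$ as subobjects of $k_{\UU_\tau}$. These inclusions, taken with the cellular incidence signs, define a chain complex $K$ with
\[
K_j=\bigoplus_{c\subset C,\ \dim c=j}k_{\UU_{\tau,c}},\qquad K_0=k_{\UU_\tau}.
\]
Its value at $\tau'\ge\tau$ is spanned by the cells of the cone $C\cap\tau'^\vee$.

For $\tau'=\sigma$ this cone is $\{0\}$. For $\tau'\ne\sigma$ it is nonzero, since it contains a linear form that separates $\tau'$ from $\sigma$ and vanishes on $\tau$. In the latter case $K(\tau')$ is, up to shift, the augmented cellular chain complex of a nonempty convex polytope, so it is acyclic. Thus $K$ is a resolution of $k_\sigma$. The terms $K_j$ with $j>0$ lie in $\TT$ by Step 1, which proves the claim.

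\emph{Step 3: conclusion.}
We first note that the order complex of $\Sigma^\circ$ is contractible. This is clear if $\{0\}\in\Sigma^\circ$. Otherwise, the barycentric subdivision of $\Sigma$ exhibits the order complex as a deformation retract of the intersection of the unit sphere with the interior of $|\Sigma|$. That intersection is contractible by convexity.

Vector space duality takes our objects to covariant representations of the finite poset $\Sigma^\circ$. By Neeman's theorem \cite[Theorem 2.1]{Neeman}, it suffices to prove the following: if $E$ is any complex of covariant representations, of arbitrary dimension, and $\RHom(F^*,E)=0$ for all $F\in\TT$, then $E$ is acyclic.

We have $\RHom(k_{\UU_\tau}^*,E)=E(\tau)$. So Step 2 shows that $E(\tau)\to E(\sigma)$ is a quasi-isomorphism for every maximal $\sigma\ge\tau$. It follows that all the transition maps of $E$ are quasi-isomorphisms. Each $H^i(E)$ is therefore a local system on the order complex.

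By contractibility these local systems are constant and have no higher cohomology. Hence $\RHom(k_{\Sigma^\circ}^*,E)\simeq E(\tau)$ for every $\tau$. The left side vanishes because $\Sigma^\circ=\VV_0$.
\end{proof}

\subsection{The associated coherent sheaves}\label{subsec:xi}

For $m\in\tau^\vee$ put $\tau_m=\tau\cap m^\perp$. Extend $F\in\Sh(\Sigma^\circ)$ by zero to $\Sigma$. On the affine chart of $\tau$, consider the module
\begin{equation}\label{eq:xi}
\bigoplus_{m\in\tau^\vee\cap M}F(\tau_m)\,x^m ,
\end{equation}
on which $x^{m'}$ acts through the maps $F(\tau_m)\to F(\tau_{m+m'})$. These modules are compatible with localization to faces. They define an exact functor
\[
\xi\colon\Sh(\Sigma^\circ)\to\operatorname{Coh}(Y_\Sigma).
\]
We have $\xi(k_{\Sigma^\circ})=\OO_{Y_\Sigma}$. The sheaf $\xi(k_\tau)$ is supported on the closure of the orbit of $\tau$, and on the chart of $\tau$ it is the structure sheaf of that orbit.

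\begin{lemma}\label{lem:toricsummand}
Suppose that $q>|\langle\delta,v\rangle|$ for the primitive generator $v$ of every ray of $\Sigma$. Then the direct summand of $\fr^e_*\OO_{Y_\Sigma}$ spanned by the monomials $x^{\delta+qm}$, $m\in M$, is $\xi(k_{\VV_\delta})$.
\end{lemma}

\begin{proof}
By the assumption on $q$, we have $\delta+qm\in\tau^\vee$ if and only if $m\in\tau^\vee$ and $\delta\in\tau_m^\vee$. In that case $\tau_{\delta+qm}=\tau_m\cap\delta^\perp$. So $x^{\delta+qm}$ is regular on the chart of $\tau$ and nonzero on $Y_\Sigma$ exactly when $m\in\tau^\vee$ and $\tau_m\in\VV_\delta$.
\end{proof}

\begin{proposition}\label{prop:toric}
For every $d\ge0$, the scheme $\mathbb A^d\times Y_\Sigma$ is $F$-thick.
\end{proposition}

\begin{proof}
There are only finitely many distinct sets $\VV_\delta$. By Lemmas~\ref{lem:poset} and~\ref{lem:toricsummand}, all the sheaves $\xi(k_\tau)$ lie in $\thick(\fr^e_*\OO_{Y_\Sigma})$ for $e\gg0$.

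The Frobenius pushforward of the structure sheaf of $\mathbb A^d\times Y_\Sigma$ is a sum of copies of the pullback of $\fr^e_*\OO_{Y_\Sigma}$. So the thick subcategory that it generates contains the pullbacks of the $\xi(k_\tau)$. These generate by Lemma~\ref{lem:devissage}, since the product of $\mathbb A^d$ with a torus orbit is smooth and affine.
\end{proof}

\section{Generation on group embeddings}\label{sec:embeddings}

We keep the notation of \S\ref{subsec:facts}. The first lemma provides the sections needed in Theorem~\ref{thm:criterion}.

\begin{lemma}\label{lem:chain}
Let $\bY\subset\bX$ be a reduced closed $B\times B$-stable subscheme. There is a chain $\emptyset=\bY_0\subset\dots\subset\bY_n=\bY$ of such subschemes in which each $\bY_i\setminus\bY_{i-1}$ is one orbit. Moreover, $\bY_{i-1}$ is the zero set in $\bY_i$ of a section of a positive power of $\OO(\bH)$.
\end{lemma}

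\begin{proof}
To get the chain, remove open orbits one at a time. For sufficiently large and divisible $m$, the bundle $\OO(m\bH)$ is $G\times G$-linearized, and it has a nonzero section on $\bY_i$ vanishing on $\bY_{i-1}$. By the Lie--Kolchin theorem we may take this section to be a $B\times B$-eigenvector. Its zero set is then stable, contains $\bY_{i-1}$, and is not all of $\bY_i$. So it equals $\bY_{i-1}$.
\end{proof}

Every nonempty closed $B\times B$-stable subset of $\bX$ contains the fixed point, by Borel's theorem. By (E1), no such subset is contained in $\bH$. We may now prove Theorem~\ref{thmB}.

\begin{theorem}\label{thm:orbitclosures}
Let $Y$ be a reduced closed $B\times B$-stable subscheme of $\bX$, or a Schubert variety in $G/P$. Then $\fr^e_*\OO_Y$ generates $\D(Y)$ for all $e\gg0$.
\end{theorem}

\begin{proof}
Let $\LL=\OO_\bX(\bH)$, with canonical section $t$. By (E4), applied to $G_{\rm ad}$, there is a map $\psi$ as in \S\ref{sec:ideals} for which every reduced closed $B\times B$-stable subscheme is admissible.

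In the first case, $\psi$ descends to $Y$ by \eqref{eq:compatible}. We apply Theorem~\ref{thm:criterion} to the chain of Lemma~\ref{lem:chain}. Its strata are orbits of a connected solvable group. They are therefore smooth and affine, and so $F$-thick.

This covers a Schubert variety in $G/B$, since its product with the $B$-fixed point is $B\times B$-stable in $G/B\times G/B\subset\bX$. The preimage in $G/B$ of a Schubert variety in $G/P$ is a Schubert variety, and it is a locally trivial $P/B$-bundle over the original one. So the remaining case follows from Lemma~\ref{lem:descent}.
\end{proof}

For general embeddings we need to identify the preimages of the orbits.

\begin{lemma}\label{lem:strata}
Let $X$ be a complete toroidal $G$-embedding, and let $O\subset\bX$ be a $B\times B$-orbit. Then $g^{-1}(O)_{\rm red}\cong\mathbb A^d\times Y_\Sigma$ for some $d$ and some fan $\Sigma$ with convex support.
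\end{lemma}

\begin{proof}
We use the fibration in (E2). The orbit $O$ maps onto a product of two Schubert cells in $G/P\times G/P^-$. A product of root subgroups acts simply transitively on this image. After translation by representatives of two Weyl group elements, the fiber of $O$ over the torus fixed point of the image is a Bruhat cell of $L_{\rm ad}$. That cell is, under multiplication, the product of some root subgroups with a coset of the maximal torus $Tz$.

Consequently there is a subvariety $A\cong\mathbb A^d$ of $G\times G$ such that the action map $A\times Tz\to O$ is an isomorphism. Since $g$ is equivariant, base change gives $A\times g^{-1}(Tz)\cong g^{-1}(O)$.

By (E3), $Tz$ corresponds to a face of the Weyl chamber. Let $\Sigma$ be the set of cones of the fan of $X$ lying in this face, so that $|\Sigma|$ is the face. The orbit of a cone maps to $Tz$ exactly when the relative interior of the cone lies in that of the face. Hence $g^{-1}(Tz)_{\rm red}=Y_\Sigma$.
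\end{proof}

\begin{theorem}\label{thm:embeddings}
Let $X$ be a $G$-embedding. Then $\fr^e_*\OO_X$ generates $\D(X)$ for all $e\gg0$.
\end{theorem}

\begin{proof}
By Sumihiro's theorem we may assume that $X$ is complete. By (E5) and Lemma~\ref{lem:descent} we may also assume that it is smooth and toroidal.

Let $\LL=g^*\OO_\bX(\bH)$, let $t$ be its canonical section, and let $\psi$ be given by (E4). Take the chain $(\bY_i)$ of Lemma~\ref{lem:chain} for $\bY=\bX$, and put $Y_i=g^{-1}(\bY_i)_{\rm red}$.

Each $Y_i$ is a finite union of $B\times B$-orbit closures, so it is compatibly split. The image of each of its components is closed and $B\times B$-stable, so it is not contained in $\bH$. Thus the $Y_i$ are admissible.

Condition (1) of Theorem~\ref{thm:criterion} follows by pulling back the sections of Lemma~\ref{lem:chain}. Condition (2) follows from Lemma~\ref{lem:strata} and Proposition~\ref{prop:toric}.
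\end{proof}

\section{Generation via the Steinberg block}\label{sec:steinberg}

\subsection{Flag varieties}

In this subsection we may and do take $G$ semisimple and simply connected. Let $\Lambda$ be the weight lattice, $Q$ the root lattice and $W$ the Weyl group, and fix a $W$-invariant Euclidean norm on $\Lambda$. The roots of $B$ are the negative ones, and $\LL(\lambda)=G\times^Bk_\lambda$.

Let $G_e$ be the $e$th Frobenius kernel, and let $\st$ be the simple module of highest weight $(q-1)\rho$. We use the following facts from \cite[II.3.18, II.9, II.10.2]{Jantzen}.
\begin{itemize}
\item The module $\st$ is simple and projective over $G_e$, of dimension $q^{\dim G/B}$.
\item The functor $\operatorname{ind}_B^{G_eB}$ is exact.
\item The module $Z(\mu)=\operatorname{ind}_B^{G_eB}k_\mu$ also has dimension $q^{\dim G/B}$. Its $G_e$-socle is the simple module attached to the class of $\mu$ in $\Lambda/q\Lambda$.
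\end{itemize}
Therefore
\begin{equation}\label{eq:steinberg}
\Hom_{G_e}(\st,Z(\mu))=
\begin{cases}
k_{\mu-(q-1)\rho}&\text{if }\mu+\rho\in q\Lambda,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Splitting Frobenius pushforwards by means of the Steinberg block goes back to Haboush \cite{Haboush}, and idempotents of Frobenius kernels are used systematically for this purpose in \cite[\S5]{CK}. The bundle in the next lemma is a form of the Frobenius contraction of \cite{GK}.

\begin{lemma}\label{lem:contraction}
Let $V$ be a finite-dimensional $G$-module, and let $\lambda\in\Lambda$. Then $V\otimes\fr^e_*\LL(\lambda)$ has a direct summand $\Theta(V)$ which is an equivariant vector bundle, filtered by the line bundles
\[
\LL\Bigl(\frac{\lambda+\rho+\eta}{q}-\rho\Bigr).
\]
Here $\eta$ runs, with multiplicity, over the weights of $V$ such that $\lambda+\rho+\eta\in q\Lambda$.
\end{lemma}

\begin{proof}
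Up to the identification of $G/B$ with its Frobenius twist, $\fr^e$ is the projection $G/B\to G/G_eB$. The group $G_e$ acts trivially on the target, so it acts $\OO$-linearly on $\mathcal E=\fr^e_*(V\otimes\LL(\lambda))$.

Put $\Theta(V)=\Hom_{G_e}(\st,\mathcal E)$. As $\st$ is projective and indecomposable over $G_e$, this is the image of a primitive idempotent of the distribution algebra of $G_e$. So it is a direct summand of $\mathcal E$.

The fiber of $\mathcal E$ at the base point is $\operatorname{ind}_B^{G_eB}(V\otimes k_\lambda)$, which is filtered by the modules $Z(\lambda+\eta)$. Now apply \eqref{eq:steinberg}, noting that the character $q\nu$ of $G_eB$ corresponds to the line bundle $\LL(\nu)$.
\end{proof}

We prove Theorem~\ref{thmC} by induction on the length of weights. A similar induction is used for a different generation statement in \cite{SvdK}.

\begin{theorem}\label{thm:flags}
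Let $\lambda$ be a character of $P$ with $\langle\lambda+\rho,\alpha^\vee\rangle\notin q\mathbb Z$ for all roots $\alpha$. Then $\fr^e_*\LL(\lambda)$ generates $\D(G/P)$. The hypothesis holds for $\lambda=0$ if $q\ge h$.
\end{theorem}

\begin{proof}
The last sentence holds because $0<|\langle\rho,\alpha^\vee\rangle|<h$. By Lemma~\ref{lem:descent} it is enough to treat $P=B$. Let $\TT=\thick(\fr^e_*\LL(\lambda))$. For $\nu\in\Lambda$ put
\[
\eta_\nu=q(\nu+\rho)-(\lambda+\rho).
\]
We show that $\LL(\nu)\in\TT$, by induction on $|\eta_\nu|$. This suffices, because line bundles generate $\D(G/B)$.

Let $V$ be the Weyl module with extremal weight $\eta_\nu$. A $B$-module is a direct sum of submodules indexed by the cosets of $Q$ in $\Lambda$. Let $\Theta'\in\TT$ be the summand of $\Theta(V)$ for the coset $\nu+Q$. It is filtered by the $\LL(\nu')$ for which $\nu'\in\nu+Q$ and $\eta_{\nu'}$ is a weight of $V$. The bundle $\LL(\nu)$ occurs exactly once.

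Every $\nu'$ that occurs satisfies $|\eta_{\nu'}|\le|\eta_\nu|$. Suppose that equality holds. Then $\eta_{\nu'}=w\eta_\nu$ for some $w\in W$, and $w\eta_\nu-\eta_\nu=q(\nu'-\nu)\in qQ$. So $\eta_\nu$ is fixed by an element of the affine Weyl group $W\ltimes qQ$ with linear part $w$.

This group acts freely away from the hyperplanes $\langle\,\cdot\,,\alpha^\vee\rangle\in q\mathbb Z$, and by hypothesis $\eta_\nu$ lies on none of them. Hence $w=1$ and $\nu'=\nu$. All the other factors of $\Theta'$ are thus in $\TT$ by induction, and so $\LL(\nu)\in\TT$.
\end{proof}

\begin{example}
On $\mathbb P^n$ the summands of $\fr^e_*\OO$ are the $\OO(-i)$ with $0\le i\le(n+1)(q-1)/q$. If $q<h=n+1$, there are at most $n$ of them, and they do not generate.
\end{example}

\subsection{Horospherical varieties}

We return to an arbitrary connected reductive group $G$.

\begin{definition}\label{def:horo}
A \emph{horospherical variety} is a normal $G$-variety with a dense open orbit $G/H$, where $H$ is the kernel of a surjective homomorphism from a parabolic subgroup $P$ to a torus $S$.
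\end{definition}

\begin{theorem}\label{thm:horo}
Let $X$ be horospherical. Then $\fr^e_*\OO_X$ generates $\D(X)$ for all $e\gg0$.
\end{theorem}

\begin{proof}
We may assume that $X$ is complete. Let $X'$ be the normalization of the closure of the graph of $G/H\to G/P$ in $X\times G/P$, with projections $f\colon X'\to X$ and $\pi\colon X'\to G/P$. Then $X'=G\times^PZ$, where $Z$ is a complete normal toric variety for $S$. Let $\Sigma$ be its fan, so that $\Sigma^\circ=\Sigma$. We regard the character lattice $M$ of $S$ as a group of characters of $P$.

The charts of $X'$ are the relative spectra over $G/P$ of the algebras $\bigoplus_{m\in\tau^\vee\cap M}\LL(m)$, for a suitable choice of sign for $\Sigma$. Replacing $x^m$ by $\LL(m)$ in \eqref{eq:xi} gives an exact functor $\xi\colon\Sh(\Sigma)\to\operatorname{Coh}(X')$.

Let $\mathcal N$ be a line bundle on $G/P$, and let $\delta\in M$ satisfy the bound in Lemma~\ref{lem:toricsummand}. The projection formula gives
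\[
\fr^e_*(\mathcal N\otimes\LL(\delta+qm))=\fr^e_*(\mathcal N\otimes\LL(\delta))\otimes\LL(m).
\]
So the proof of that lemma shows that
\begin{equation}\label{eq:horo}
\pi^*\fr^e_*(\mathcal N\otimes\LL(\delta))\otimes\xi(k_{\VV_\delta})
\quad\text{is a direct summand of}\quad\fr^e_*\pi^*\mathcal N .
\end{equation}

We first treat $X'$. Choose finitely many $\delta$ representing all the sets $\VV_\delta$. Since $\VV_{h\delta}=\VV_\delta$, we may take them in $hM$. Then $\langle\delta+\rho,\alpha^\vee\rangle\neq0$ for every root $\alpha$. By Theorem~\ref{thm:flags}, each $\fr^e_*\LL(\delta)$ generates $\D(G/P)$ once $q$ is large.

By \eqref{eq:horo}, the category $\TT=\thick(\fr^e_*\OO_{X'})$ therefore contains $\pi^*E\otimes\xi(k_{\VV_\delta})$ for every vector bundle $E$ on $G/P$. By Lemma~\ref{lem:poset}, it contains every $\pi^*E\otimes\xi(k_\tau)$. The $G$-orbits of $X'$ are indexed by the cones $\tau$, and each is smooth and affine over $G/P$. Lemma~\ref{lem:devissage} gives $\TT=\D(X')$.

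By Lemma~\ref{lem:descent} it remains to check that $Rf_*\OO_{X'}=\OO_X$. In degree zero this is the normality of $X$. For the higher direct images we use that $G/P$ is split relative to an ample divisor \cite[Theorem 2.2.5]{BK}. As in \S\ref{sec:ideals}, this gives an ample $\mathcal A$ such that $\OO_{G/P}$ is a summand of $\fr^e_*\mathcal A^{n_e}$ for all $e$.

By \eqref{eq:horo} with $\delta=0$, the sheaf $\OO_{X'}$ is then a summand of $\fr^e_*\pi^*\mathcal A^{n_e}$. The bundle $\pi^*\mathcal A$ is $f$-ample, because $(f,\pi)$ is finite. Relative Serre vanishing now gives $R^if_*\OO_{X'}=0$ for $i>0$.
\end{proof}

\section{An application to differential operators}\label{sec:dmod}

Let $X$ be smooth, and let $\mathcal D_X=\bigcup_e\mathcal End_{\OO_X^{q}}(\OO_X)$ be Grothendieck's sheaf of differential operators. In characteristic $p$, taking global sections of $\mathcal D_X$-modules is not exact in general, even on $\operatorname{Gr}(2,5)$ \cite{KL}. Our results show that the derived functor nevertheless detects zero objects.

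\begin{corollary}
Let $X$ be a smooth $G$-embedding, a smooth Schubert variety or a smooth horospherical variety. If $\mathcal M$ is a complex of quasi-coherent left $\mathcal D_X$-modules with $R\Gamma(X,\mathcal M)=0$, then $\mathcal M$ is acyclic.
\end{corollary}

\begin{proof}
Choose $e$ such that $\fr^e_*\OO_X$ generates. Morita theory for $\mathcal End_{\OO_X^q}(\OO_X)$ gives $\mathcal M\cong(\fr^e)^*\mathcal M_e$ for a complex $\mathcal M_e$ of quasi-coherent sheaves. By the projection formula,
\[
R\Gamma(X,\fr^e_*\OO_X\otimes\mathcal M_e)=R\Gamma(X,\mathcal M)=0.
\]
Hence $R\Gamma(X,E\otimes^L\mathcal M_e)=0$ for every perfect complex $E$. Perfect complexes compactly generate the derived category of quasi-coherent sheaves \cite{Neeman}. So $\mathcal M_e$ is acyclic, and therefore so is $\mathcal M$.
\end{proof}

\end{document}
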